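\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\smallskip\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\bf OPTIMAL GENUS BOUNDS FOR RECOGNIZING\\
$N$--SHEETED COVERINGS OF CURVES\\
FROM A WEIERSTRASS SEMIGROUP}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Torres proved that, for $N$ prime, a curve of genus $g>(2N-1)(N\gamma+N-1)$ with a Weierstrass semigroup of type $(N,\gamma)$ is an $N$--sheeted covering of a curve of genus $\gamma$. We show that $g>N(2N-1)\gamma+(N-1)^2$ suffices, and that this is best possible for every prime $N$, every $\gamma\ge1$ and every characteristic. We also give a sharp version for composite $N$.

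We then describe the exceptions in a range of genera below the optimal bound, whose length is linear in $\gamma$. For $N=2$, every exception of genus $g>5\gamma+2$ is a $4$--sheeted covering of a curve of some genus $h$ with $g\le 6\gamma+1-8h$, and this inequality is sharp.
\end{abstract}

\section{Introduction.}

Let $P$ be a point of a curve $X$ of genus $g$. The pole orders at $P$ of the functions regular on $X\setminus\{P\}$ form the Weierstrass semigroup $H(P)$, a numerical semigroup with $g$ gaps. Hurwitz asked which numerical semigroups are obtained in this way, and Buchweitz [B] found the first one that is not. Further examples, due to St\"ohr and Torres, rest on the fact that $H(P)$ alone can force $X$ to cover a curve of smaller genus. Here we determine how large $g$ must be for this to happen. We use the terminology of Torres [T2], keeping track of the point.

\st{Definition 1.} The pointed curve $(X,P)$ is of type $(N,\gamma)$ if there is an $N$--sheeted covering $X\to Y$, totally ramified at $P$, with $Y$ of genus $\gamma$.

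\st{Definition 2.} A numerical semigroup is of type $(N,\gamma)$ if its first $\gamma$ positive elements are multiples of $N$, the last of these is $2N\gamma$, and it contains $(2\gamma+1)N$.
\medskip

Suppose that $H(P)$ is of type $(N,\gamma)$. For $N=2$ and characteristic zero, Torres [T1] showed that $(X,P)$ is of type $(2,\gamma)$ if $g\ge6\gamma+4$. Kato, Komeda and Ohbuchi lowered this to $g\ge 6\gamma+2$ (see [K-O]). Komeda and Ohbuchi [K-O] reached $g\ge6\gamma$ under the hypothesis $4\notin H(P)$. For an arbitrary prime $N$, the main theorem of [T2] requires
$$g>(2N-1)(N\gamma+N-1),$$
and we know of no improvement for odd $N$. In [T2, Remark 3.11 (iv)] it is suggested that this bound can be lowered by about $N$. We show that it can be lowered by exactly $N(N-1)$.

Our bounds are values of the function called $\rho_1$ in [T2]:
\begin{equation}
\rho(A)=\rho(A,N,\gamma)=N\gamma+\frac{(N-1)(AN-2)}{2}.
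\end{equation}
We also need Castelnuovo's number $c(D,r)=\binom m2(r-1)+m\varepsilon$, where $D-1=m(r-1)+\varepsilon$ and $0\le\varepsilon<r-1$.

\st{Theorem A.} Let $N$ be prime, $\gamma\ge1$ and $A\ge2\gamma+1$. For a pointed curve $(X,P)$ of genus $g$, in any characteristic, consider the statements:
\begin{itemize}
\item[(i)] $(X,P)$ is of type $(N,\gamma)$.
\item[(ii)] $H(P)$ is of type $(N,\gamma)$.
\item[(iii)] $|ANP|$ is base--point--free of dimension $A-\gamma$.
\end{itemize}
Then:
\begin{itemize}
\item[(A1)] (i) $\Rightarrow$ (ii) if $g>\rho(2\gamma)=N^2\gamma-N+1$.
\item[(A2)] (ii) $\Rightarrow$ (i) if $g>\rho(4\gamma+2)=N(2N-1)\gamma+(N-1)^2$.
\item[(A3)] (ii) $\Rightarrow$ (iii) if $g>\rho(A)$.
\item[(A4)] (iii) $\Rightarrow$ (i) if $g>c(AN,A-\gamma)$, provided that $A$ has no divisor $t\ne N$ with $2\le t\le AN/(A-\gamma)$.
\end{itemize}
For all $N,\gamma,A$ and every ground field, each implication fails for some pointed curve whose genus equals the stated bound. In (A2) this curve can be chosen so that it is not an $N$--sheeted covering of any curve of genus $\gamma$.
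\medskip

The main point is (A2) with its optimality. Item (A1) is proved in [T2] when the characteristic is not $N$. In characteristic $N$ the bound given there is $N(2N-1)\gamma-(N-1)(N+2)$, which is larger for $\gamma\ge2$. The implications (A3) and (A4) are those of Torres, whose paper left their sharpness open in general. For (A1), (A3) and (A4) we claim optimality only with the point $P$ fixed.

For composite $N$, no lower bound on $g$ makes (ii) imply (i). The following statement takes the place of (A2).

\st{Theorem B.} Let $N\ge2$ be any integer, and suppose that exactly $\gamma\ge1$ gaps at $P$ are divisible by $N$. Let $X\to X'$ be the covering defined by $|(2\gamma+1)NP|$, where $X'$ is the normalization of the image, and let $d$ be its degree.
\begin{itemize}
\item[(B1)] The covering is totally ramified at $P$, $d$ divides $N$, and $X'$ has genus at most $\rho(4\gamma+2,N/d,\gamma)$.
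\item[(B2)] If all non--gaps below $(4\gamma+2)N$ are divisible by $N$, then $d=N$ and $X'$ has genus $\gamma$.
\end{itemize}
Every divisor $d$ of $N$ occurs with $H(P)$ of type $(N,\gamma)$ and equality in (B1), and with $g$ arbitrarily large if $d>1$. Item (B2) becomes false if the single non--gap $(4\gamma+2)N-1$ is allowed.
\medskip

The next theorem describes what happens below the optimal bound.

\st{Theorem C.} Let $N$ be prime, let $H(P)$ be of type $(N,\gamma)$ with $\gamma\ge1$, and suppose that $g>\rho(3\gamma+3)$. Then either $(X,P)$ is of type $(N,\gamma)$, or it is of type $(2N,h)$ for some $h\ge0$ such that
\begin{equation}\label{C}
g\le\rho(4\gamma+2-8h).
\end{equation}
For each $h\le\gamma/4$, equality in (\ref{C}) is attained by a pointed curve that is not of type $(N,\gamma)$. If $\gamma\ge3$ and $\gamma\not\equiv2\pmod 3$, the conclusion fails for $g=\rho(3\gamma+3)$.
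\medskip

If $2N\notin H(P)$, then $h\ne0$. So in that case $g>\rho(\max\{3\gamma+3,4\gamma-6\})$ suffices in (A2), and this is optimal for $\gamma\ge9$. For $N=2$ the condition reads
$$g>\max\{5\gamma+2,\ 6\gamma-7\},$$
which improves [K-O] for all $\gamma\ge4$. Corollary 3.6 gives bounds adapted to the individual semigroup. For example, if $N$ is a prime different from the characteristic and the gaps divisible by $N$ are $N,2N,\dots,\gamma N$, then $g\ge N^2\gamma+(N-1)(5N-2)/2$ suffices.

Section 2 contains the arithmetic. In Section 3 we prove the three theorems and then construct the extremal curves. Section 4 returns to Hurwitz's question.

Torres applies Castelnuovo's bound to a single linear system. We instead study a generic pencil in $|aP|$ together with the filtration by pole order, using the theorem of Hou, Leung and Xiang [H-L-X]. The idea of getting subadditivity inequalities from that theorem comes from work on scrollar invariants and successive minima; see Vemulapalli [V] and Vakil--Vemulapalli [V-V]. Lemma 3.2 adapts the classical monodromy argument for hyperplane sections [ACGH, Ch.~III], [R] to maps that need not be birational. The equations in Lemma 3.7 are modelled on those of plane curves with one place at infinity [A-M].

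\st{Conventions.} Curves are projective, irreducible and non--singular over an algebraically closed field $K$ of characteristic $p\ge0$. The function field of $X$ is $K(X)$, and $L(n)=H^0(X,\cO_X(nP))$. The genus of a numerical semigroup $H$ is its number of gaps, and $H/N=\{s\in\mathbb N:Ns\in H\}$.

\section{Semigroups of type $(N,\gamma)$.}

A numerical semigroup of genus $\gamma\ge1$ contains all integers $\ge2\gamma$, has $2\gamma$ as its $\gamma$--th positive element, and is generated by its elements $\le2\gamma+1$. By [T2, Lemma 2.3], if $H$ is of type $(N,\gamma)$ then $H/N$ has genus $\gamma$. Thus $H$ is of type $(N,\gamma)$ if and only if $H/N$ has genus $\gamma$ and all elements of $H$ below $2N\gamma$ are multiples of $N$.

The first lemma is a form of [T2, Lemma 2.1].

\st{Lemma 2.1.} Let $N$ be prime, let $H$ have genus $g$, and let $S=H/N$ have genus $\gamma$. If $A$ is an integer with $g>\rho(A)$, then all elements of $H$ below $AN$ are multiples of $N$.

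\pf Suppose that $n\in H$ is prime to $N$ and $n\le AN-1$. Then $H$ contains $\bigcup_{j=0}^{N-1}(jn+NS)$. The complement of this set in $\mathbb N$ has
$$\sum_{j=0}^{N-1}\bigl(\gamma+\lfloor jn/N\rfloor\bigr)=N\gamma+\frac{(N-1)(n-1)}2\le\rho(A)$$
elements, a contradiction.\eop

Let $S$ have genus $\gamma\ge1$, and let $\alpha$ be a positive element of $S$, so that $\alpha\ge2$. The {\it Ap\'ery sequence} $0=v_0<v_1<\dots<v_{\alpha-1}$ of $(S,\alpha)$ lists the elements $v\in S$ with $v-\alpha\notin S$. There is one in each class modulo $\alpha$, and counting the gaps in each class gives
\begin{equation}\label{selmer}
\sum_{i=0}^{\alpha-1}v_i=\alpha\gamma+\frac{\alpha(\alpha-1)}2 .
\end{equation}
We put
$$b(S,\alpha)=\min_{1\le i\le\alpha-1}(v_i+v_{\alpha-i}),\qquad
\beta(S,\alpha)=v_{\alpha-1}+\frac{v_{\alpha-1}+v_1}{\alpha}.$$

\st{Lemma 2.2.} (i) $b(S,\alpha)\le2\gamma+\alpha+2\gamma/(\alpha-1)$. In particular, $b(S,2\gamma+1)\le4\gamma+2$.

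(ii) If $\alpha\ge3$, and any two distinct elements of $S$ below $\alpha$ differ by at least $3$, then $b(S,\alpha)\le3\gamma+3$.

\pf (i) By (\ref{selmer}), the stated bound is the average of the $\alpha-1$ numbers $v_i+v_{\alpha-i}$.

(ii) The convex function $\alpha+2\gamma/(\alpha-1)$ is less than $\gamma+4$ at $\alpha=3$ and at $\alpha=\gamma+2$. Since $b(S,\alpha)$ is an integer, (i) settles the case $\alpha\le\gamma+2$.

Let $\alpha\ge\gamma+3$. The elements of $S$ below $\alpha$ are $v_0,\dots,v_{r-1}$ for some $r$, so $S$ has $\gamma-\alpha+r$ gaps above $\alpha$. Put $i=\gamma-\alpha+r+1$. Then $1\le i\le r-2$, and the hypothesis gives
$$v_i\le v_{r-1}-3(r-1-i)=v_{r-1}-3(\alpha-\gamma-2).$$
Let $\ell$ be the largest gap below $\alpha$. If $v_j>\alpha+\ell$, then $v_j-\alpha$ is a gap above $\alpha$. This happens for at most $i-1$ indices $j$, so $v_{\alpha-i}\le\alpha+\ell$. Finally, $\ell$ and $v_{r-1}$ are distinct integers below $\alpha$. Hence
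$$v_i+v_{\alpha-i}\le\alpha+(2\alpha-3)-3(\alpha-\gamma-2)=3\gamma+3.\eqno\Box$$

\section{Proof of Theorems A, B and C.}

We begin with an estimate which does not distinguish between tame and wild ramification.

\st{Lemma 3.1.} Let $\pi:X\to Y$ be an $N$--sheeted covering, totally ramified at $P$, with $Y$ of genus $\gamma$. If some $f\in L(AN)$ generates $K(X)$ over $K(Y)$, then $g\le\rho(A)$.

\pf Let $Q=\pi(P)$. The powers of $f$ define an injection
$$\bigoplus_{i=0}^{N-1}\cO_Y(-iAQ)\longrightarrow\pi_*\cO_X$$
with torsion cokernel. Comparing Euler characteristics gives $1-g\ge N(1-\gamma)-AN(N-1)/2$.\eop

Now fix a positive element $a$ of $H=H(P)$. Let $X_a$ be the curve whose function field is generated by $L(a)$, and let $t_a$ be the degree of $X\to X_a$. A non--constant function in $L(a)$ has a pole at every point of the fibre through $P$. So this covering is totally ramified at $P$, and $t_a$ divides every non--gap $\le a$.

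Choose a basis $1,f_1,\dots,f_r$ of $L(a)$ in which $f_1$ has the least positive pole order. Take indeterminates $\xi=(\xi_1,\dots,\xi_r)$, put $f=\sum\xi_if_i$, and consider the fields
$$F=K(\xi)(f)\ \subseteq\ E_1=K(X_a)(\xi)\ \subseteq\ E=K(X)(\xi).$$
On the curve $X$ over $K(\xi)$, the function $f$ has polar divisor $aP$. Thus $[E:F]=a$ and $[E_1:F]=a/t_a$. In positive characteristic, $f_1$ is not a $p$--th power, by minimality. So $df_1\neq 0$ in every characteristic. It follows that $df\ne0$ and that $E/F$ is separable.

\st{Lemma 3.2.} Every field $F'$ with $F\subsetneq F'\subseteq E$ contains $E_1$.

\pf Put $X^\circ=X\setminus\{P\}$ and $\varphi=(f_1,\dots,f_r)$. The variety
$$I=\Bigl\{(x,x',\xi)\in X^\circ\times X^\circ\times\mathbb A^r:\ \varphi(x)\ne\varphi(x'),\ \sum_i\xi_i\bigl(f_i(x)-f_i(x')\bigr)=0\Bigr\}$$
is a vector bundle over an open subset of $X^\circ\times X^\circ$, so it is irreducible. Map it to $\mathbb A^{r+1}$ by $(\xi,\sum\xi_if_i(x))$. The function field of the target is $F$, and the generic fibre is irreducible or empty. Its geometric points are the pairs $(\sigma,\sigma')$ of $F$--embeddings $E\to F^{\rm sep}$ that differ on $E_1$. Therefore ${\rm Gal}(F^{\rm sep}/F)$ is transitive on such pairs.

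Let $F'$ be an intermediate field that does not contain $E_1$. By separability, some pair of embeddings differs on $E_1$ and agrees on $F'$. By transitivity, every pair that differs on $E_1$ agrees on $F'$. If two embeddings agree on $E_1$, there is a third that differs from both on $E_1$, so they too agree on $F'$. Thus all embeddings agree on $F'$, and $F'=F$.\eop

Let $w_0<\dots<w_{a-1}$ be the Ap\'ery sequence of $(H,a)$. Choose $z_i\in K(X)$ with polar divisor $w_iP$, with $z_0=1$. The $z_i$ are linearly independent over $F$, because their orders at $P$ are distinct modulo $a$. The functions $z_if^j$ with $w_i+ja\le n$ realize each non--gap $\le n$ exactly once, so they form a basis of $L(n)\otimes_KK(\xi)$. Consequently
\begin{equation}\label{span}
\{z_i:w_i\le n\}\ \hbox{ is a basis of the $F$--span of } L(n).
\end{equation}
Let $U_i$ be the $F$--span of $z_0,\dots,z_i$, and let $U_iU_j$ be the span of all products of an element of $U_i$ and an element of $U_j$. It is contained in the $F$--span of $L(w_i+w_j)$.

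\st{Lemma 3.3.} For $0\le i,j\le a-1$, either $\dim_FU_iU_j\ge i+j+1$, or $U_iU_j$ is a vector space over $E_1$.

\pf The theorem of Hou, Leung and Xiang [H-L-X] says the following. If $E/F$ is finite and separable and $U,V$ are non--zero $F$--subspaces of $E$, then either $\dim UV\ge\dim U+\dim V-1$, or $UV$ is a vector space over a field $F'$ with $F\subsetneq F'\subseteq E$. Combine this with Lemma 3.2.\eop

In the next two propositions $N\ge2$ is any integer, $S=H/N$ has genus $\gamma\ge1$, and $\alpha\in S$ is positive. We write $(v_i)$ for the Ap\'ery sequence of $(S,\alpha)$, put $b=b(S,\alpha)$, and apply the above with $a=N\alpha$. The $w_i$ divisible by $N$ are exactly $Nv_0,\dots,Nv_{\alpha-1}$. In particular,
\begin{equation}\label{wv}
w_i\le Nv_i\qquad(0\le i\le\alpha-1).
\end{equation}

\st{Proposition 3.4.} Suppose that $e=\gcd(S\cap[0,\alpha])$ is $1$ or $2$, and that all non--gaps below $Nb$ are divisible by $N$. Then one of the following holds.
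\begin{itemize}
\item[(i)] $t_a=N$, and $S$ is the Weierstrass semigroup of the image of $P$ in $X_a$.
\item[(ii)] $t_a=2N$ and $e=2$. Moreover, there is a two--dimensional $K(X_a)$--subspace $\Lambda$ of $K(X)$ that contains $1$ and, for each $j$, a function with polar divisor $Nv_jP$.
\end{itemize}

\pf Let $W$ be the $F$--span of $L(Nb)$. By (\ref{span}) and the hypothesis, $W$ is spanned by some of the $\alpha$ functions $z_l$ with $N\mid w_l$. Choose $i$ with $v_i+v_{\alpha-i}=b$ and put $U=U_iU_{\alpha-i}$. By (\ref{wv}) we have $U\subseteq W$, so $\dim_FU\le\alpha$.

By Lemma 3.3, $U$ is a non--zero vector space over $E_1$. Hence $N\alpha/t_a\le\alpha$, that is, $t_a\ge N$. Since $t_a$ divides $Ne$, either $t_a=N$, or $t_a=2N$ and $e=2$.

In both cases $\dim_FU=\alpha$. This is clear if $t_a=N$. If $t_a=2N$, then $\dim_FU$ is a multiple of $\alpha/2$, and it exceeds $\alpha/2$ because $U$ contains both $U_i$ and $U_{\alpha-i}$.

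So $U=W$, and this space is spanned by all the $z_l$ with $N\mid w_l$. It has dimension $t_a/N$ over $E_1$. The fields $K(X)$ and $E_1$ are linearly disjoint over $K(X_a)$, so the same functions span a $K(X_a)$--space $\Lambda$ of dimension $t_a/N$. This proves (ii) when $t_a=2N$.

If $t_a=N$, then $\Lambda=K(X_a)$. The semigroup of the image of $P$ then contains $\alpha$ and all the $v_j$, so it contains $S$. The opposite inclusion follows by pulling back functions.\eop

\st{Proposition 3.5.} If $L(N\alpha)$ generates $K(X)$, then $g\le\rho(b)$ and $g\le\rho(\beta(S,\alpha))$.

\pf Here $E_1=E$. So Lemma 3.3 and (\ref{span}) give $w_{i+j}\le w_i+w_j$ for $i+j<N\alpha$. The numbers $u_i=\lceil w_i/N\rceil$ satisfy the same inequalities, and $u_i\le v_i$ for $i<\alpha$. Each class modulo $N$ contains $\alpha$ of the $w_i$, so $\sum(Nu_i-w_i)=\alpha\binom N2$. Applying (\ref{selmer}) to $(H,N\alpha)$ and to $(S,\alpha)$, we get
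\begin{equation}\label{gen}
g=N\gamma-N+1+\frac{\Delta}{\alpha},\qquad\hbox{where}\quad
\Delta=\sum_{i=0}^{N\alpha-1}u_i-N\sum_{i=0}^{\alpha-1}v_i .
\end{equation}
We have $u_\alpha\le b$. Hence $u_{j\alpha+i}\le jb+v_i$ for $0\le j<N$ and $0\le i<\alpha$. Summing gives $\Delta\le\binom N2\alpha b$, that is, $g\le\rho(b)$.

For the second bound, use
$$u_{j(\alpha-1)+i}\le jv_{\alpha-1}+v_i\qquad(0\le j<N,\ 1\le i<\alpha),$$
$$u_{N(\alpha-1)+i}\le Nv_{\alpha-1}+iv_1\qquad(1\le i<N).$$
Summing gives $\Delta\le\binom N2\bigl((\alpha+1)v_{\alpha-1}+v_1\bigr)=\binom N2\alpha\,\beta(S,\alpha)$.\eop

We now prove the theorems. Their optimality statements are proved in Examples 3.8.

\st{Proof of Theorem B.} Let $S=H/N$, $\alpha=2\gamma+1$ and $a=N\alpha$. Then $X'=X_a$ and $d=t_a$. Since $2\gamma\in S$, we have $e=1$ and $d\mid N$. By Lemma 2.2 (i), $b\le4\gamma+2$. So (B2) follows from Proposition 3.4.

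Put $M=N/d$ and let $P'\in X'$ be the image of $P$. The semigroup $H(P')/M$ is contained in $S$ and contains $S\cap[0,2\gamma+1]$, so it equals $S$. If $M=1$, then $X'$ has genus $\gamma=\rho(4\gamma+2,1,\gamma)$. If $M\ge2$, apply Proposition 3.5 to $(X',P')$ with $M$ in place of $N$. This proves (B1).\eop

\st{Proof of Theorem A.} {\bf (A1):} Let $X\to Y$ be the covering and $Q$ the image of $P$. As $N$ is prime, Lemma 3.1 gives $L(2\gamma N)\subseteq K(Y)$. So $H(P)$ agrees with $N\cdot H(Q)$ up to $2\gamma N$. It also contains $(2\gamma+1)N$.

{\bf (A2):} By Lemma 2.1, the hypothesis of (B2) holds.

{\bf (A3):} By Lemma 2.1, the non--gaps $\le AN$ are the $A-\gamma+1$ numbers $Ns$ with $s\in H/N$ and $s\le A$. One of them is $AN$.

{\bf (A4):} We recall the argument of [T2]. The degree $t=t_{AN}$ divides $AN$, and $t\le AN/(A-\gamma)<2N$. Castelnuovo's bound, which holds in every characteristic [R], excludes $t=1$. The hypothesis on $A$ then forces $t=N$. So $X_{AN}$ carries a complete linear system of degree $A$ and dimension $A-\gamma>A/2$. This system is non--special by Clifford's theorem, and hence $X_{AN}$ has genus $\gamma$.\eop

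\st{Proof of Theorem C.} Suppose that $(X,P)$ is not of type $(N,\gamma)$, and let $S=H/N$. If $2\in S$, then $(X,P)$ is of type $(2N,0)$, and (\ref{C}) follows from (A2).

Assume $2\notin S$. Let $\alpha$ be the least positive element of $S$ with $\gcd(S\cap[0,\alpha])\le2$. Then Lemma 2.2 (ii) applies, so $b\le3\gamma+3$. By Lemma 2.1, the hypotheses of Proposition 3.4 hold. Its case (i) is excluded. We therefore get a covering $\pi:X\to Y=X_{N\alpha}$ of degree $2N$, totally ramified at $P$, and a space $\Lambda$ as in case (ii). Let $h$ be the genus of $Y$ and $Q=\pi(P)$. It remains to prove (\ref{C}).

Since $\alpha$ is even, some $v_j$ is odd. Call it $\nu$, and choose $y\in\Lambda$ with polar divisor $N\nu P$. Then $\Lambda=K(Y)\oplus K(Y)y$. The orders at $P$ of the non--zero elements of the two summands are congruent to $0$ and to $N$ modulo $2N$, respectively. So all non--zero elements of $\Lambda$ have order divisible by $N$. Also, $\Lambda$ is stable under multiplication by a function with polar divisor $N\alpha P$. It follows that
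\begin{equation}\label{NS}
\hbox{the pole orders of the elements of $\Lambda$ regular off $P$ form the set $NS$.}
\end{equation}

The degree of $K(X)$ over $K(Y)(y)$ equals the ramification index at $P$. It therefore divides $\gcd(2N,N\nu)=N$. If it were $N$, then by (\ref{NS}) the curve with function field $K(Y)(y)$ would have the Weierstrass semigroup $S$, and $(X,P)$ would be of type $(N,\gamma)$. Hence $K(X)=K(Y)(y)$.

For $0\le j<2N$, let $\cF_j\subseteq\pi_*\cO_X$ be the subsheaf of sections lying in $\bigoplus_{i\le j}K(Y)y^i$. Taking the coefficient of $y^j$ identifies $\cF_j/\cF_{j-1}$ with an invertible subsheaf $\cM_j$ of $K(Y)$, where $\cF_{-1}=0$. We have $\cM_0=\cO_Y$ and $\cM_1^j\subseteq\cM_j$. By (\ref{NS}), $h^0(\cF_1(nQ))=2n+1-\gamma$ for large $n$. Thus $\chi(\cF_1)=1-\gamma$, and
$$\deg\cM_1=2h-\gamma-1 .$$

Let $\tau$ be a local parameter at $Q$. An element of $\Lambda$ is regular at $P$ only if both its summands are, so $\tau^{(\nu+1)/2}$ generates $\cM_1$ at $Q$. On the other hand, $\tau^{\lceil j\nu/2\rceil}y^j$ is regular at $P$, so $\tau^{\lceil j\nu/2\rceil}$ lies in the stalk of $\cM_j$ at $Q$. Therefore
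$$\deg\cM_j\ge j\deg\cM_1+\lfloor j/2\rfloor .$$
Summing over $j$, we obtain
$$1-g=\sum_{j=0}^{2N-1}\chi(\cM_j)\ge2N(1-h)+N(2N-1)(2h-\gamma-1)+N(N-1).$$
That is, $g\le N(2N-1)\gamma+(N-1)^2-4N(N-1)h=\rho(4\gamma+2-8h)$.\eop

\st{Corollary 3.6.} Let $N$ be prime, let $S=H(P)/N$ have genus $\gamma\ge1$, and let $\alpha\in S$ satisfy $\gcd(S\cap[0,\alpha])=1$. Then $(X,P)$ is of type $(N,\gamma)$ in each of the following cases:
\begin{itemize}
\item[(i)] $g>\rho(b(S,\alpha))$;
\item[(ii)] $p\ne N$ and $g>\rho(\beta(S,\alpha))$;
\item[(iii)] $p\ne N$, $S=\{0,\gamma+1,\gamma+2,\dots\}$ and $g\ge N^2\gamma+(N-1)(5N-2)/2$.
\end{itemize}

\pf Case (i) follows from Lemma 2.1 and Proposition 3.4.

In case (ii), $t_{N\alpha}$ divides $N$, and it is not $1$ by Proposition 3.5. For a covering of degree $N$ prime to $p$ and totally ramified at $P$, the genus of the base is the number of gaps at $P$ divisible by $N$ [T2, Lemma 3.4]. So $X_{N\alpha}$ has genus $\gamma$.

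In case (iii), take $\alpha=\gamma+2$. Then $v_1=\gamma+1$ and $v_{\alpha-1}=2\gamma+2$, so $\beta(S,\alpha)<2\gamma+5$. The stated bound is $\rho(2\gamma+5)$, so (ii) applies.\eop

All but one of our families of extremal curves come from the following construction.

\st{Lemma 3.7.} Let $(Y,Q)$ be a pointed curve of genus $h$. Let $M\ge1$, and let $q,n\ge2$ be coprime with $n\ge2h+1$. Put $S=q\,H(Q)+n\mathbb N$, a semigroup of genus $\gamma_S=qh+(q-1)(n-1)/2$. Then there is a covering $X\to Y$ of degree $Mq$, totally ramified at a point $P$ over $Q$, such that
$$H(P)=\bigcup_{j=0}^{M-1}\bigl(j(Mqn-1)+MS\bigr),\qquad g=\rho(qn,M,\gamma_S).$$
Moreover, $K(X)=K(Y)(z)$ for a function $z$ with polar divisor $MnP$.

\pf Let $R$ be the ring of functions regular on $Y^\circ=Y\setminus\{Q\}$, and write $\deg$ for the pole order at $Q$. Give $sz^i\in R[z]$ the weight $q\deg s+in$. Let $V$ be the space of polynomials $\sum_{i<q}s_iz^i$ whose terms all have weight less than $Mqn$. The terms of such a polynomial have distinct weights.

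Take general elements $f\in H^0(Y,\cO_Y(nQ))$ and $G\in V$. Then $\deg f=n$. If $M\ge2$, then $G$ has a term of weight $Mqn-1$. Indeed, writing $Mqn-1=ql+in$ with $0\le i<q$, we get $l\ge n$, so $l\in H(Q)$. Define $X^\circ\subset Y^\circ\times\mathbb A^1$ by
$$(z^q-f)^M=G .$$
The space $H^0(Y,\cO_Y(nQ))+Kz$ contains the constants and embeds $Y^\circ\times\mathbb A^1$. Any of its elements can be added to the equation by changing $G$ (if $M\ge2$), or $f$ and $G$ (if $M=1$). So $X^\circ$ is smooth, by Bertini's theorem.

Take a place over $Q$ of any component of $X^\circ$. Let $\delta$ be the pole order there, scaled so that $\delta=q\deg$ on $R$. If $\delta(z)>n$, the left side of the equation has $\delta=Mq\,\delta(z)>\delta(G)$. If $\delta(z)<n$, it has $\delta=Mqn>\delta(G)$. Hence $\delta(z)=n$. For $M\ge2$ it follows that $\delta(z^q-f)=qn-1/M$.

In all cases the value group of $\delta$ contains $\frac1M\mathbb Z$, so the ramification index is at least $Mq$. The equation is monic of degree $Mq$ in $z$. Thus $X^\circ$ is irreducible, and its smooth completion $X$ has a single point $P$ over $Q$. The pole order at $P$ is $M\delta$.

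The coordinate ring of $X^\circ$ has the $R$--basis $z^i(z^q-f)^j$, with $0\le i<q$ and $0\le j<M$. The pole orders $iMn+j(Mqn-1)$ of these functions are distinct modulo $Mq$. Since $S=\bigcup_{i<q}(in+qH(Q))$, this gives $H(P)$. The genera of $S$ and $H(P)$ are counted as in Lemma 2.1.\eop

\st{Examples 3.8.} We shall use the following observation.
\begin{itemize}
\item[$(*)$] If $(X,P)$ is of type $(N,\gamma)$, $A\ge2\gamma$ and $\dim L(AN)=A-\gamma+1$, then $t_{AN}\ge N$.
\end{itemize}
Indeed, by Riemann--Roch the functions pulled back from the base already fill $L(AN)$.

\medskip\noindent{\bf (i) Items (A1) and (A3).} Let $A\ge2\gamma$. Apply Lemma 3.7 with $h=\gamma$, $M=1$, $q=N$ and $n=AN-1$. We get a pointed curve of type $(N,\gamma)$ and genus $\rho(A)$, whose least non--gap not divisible by $N$ is $AN-1$. For $A=2\gamma$, statement (ii) of Theorem A fails. For $A\ge2\gamma+1$, statement (ii) holds and (iii) fails. Similar examples with $p\nmid2N$ appear in [T2, Remark 3.11 (i)].

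\medskip\noindent{\bf (ii) Item (A2) and inequality (\ref{C}).} Let $N\ge2$ and $0\le h\le\gamma/4$. Apply Lemma 3.7 with $M=N$, $q=2$ and $n=2\gamma-4h+1$. Then $(X,P)$ is of type $(2N,h)$, the semigroup $H(P)/N=S$ has genus $\gamma$, and
$$g=\rho(4\gamma+2-8h).$$
The least non--gap not divisible by $N$ is $2Nn-1>(2\gamma+1)N$. So $H(P)$ is of type $(N,\gamma)$ and $\dim L((2\gamma+1)N)=\gamma+2$. This space contains $z$ and $H^0(Y,\cO_Y((2h+1)Q))$, so it generates $K(X)$. By $(*)$, $(X,P)$ is not of type $(N,\gamma)$.

For $h=0$ we have $g=\rho(4\gamma+2)$ and
$$H(P)=\langle\,2N,\ (2\gamma+1)N,\ (4\gamma+2)N-1\,\rangle .$$
Let $N$ be prime, and suppose that this curve admits an $N$--sheeted covering $X\to Z$ with $Z$ of genus $\gamma$. Let $x$ have polar divisor $2NP$. If $x\notin K(Z)$, the Castelnuovo--Severi inequality [St] gives $g\le N\gamma+(N-1)(2N-1)=\rho(4)$, which is false. So $x\in K(Z)$, and the covering is totally ramified at $P$. We have just excluded this.

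\medskip\noindent{\bf (iii) The hypothesis of Theorem C.} Apply Lemma 3.7 with $h=0$, $M=N\geq 2$ and $q<n$. Then $H(P)/N=\langle q,n\rangle$ has genus $\gamma=(q-1)(n-1)/2$, the semigroup $H(P)$ is of type $(N,\gamma)$, and $g=\rho(qn)$. By $(*)$ with $A=qn-1$, the pointed curve is not of type $(N,\gamma)$. Since $b(\langle q,n\rangle,n)=qn$, Corollary 3.6 (i) is optimal for every $S$ with two generators.

Now let $\gamma\ge3$ and $\gamma\not\equiv2\pmod3$, and take $q=3$, $n=\gamma+1$. Then $g=\rho(3\gamma+3)$. Suppose that $(X,P)$ were of type $(2N,h)$ with $h$ satisfying (\ref{C}). Then $h\le(\gamma-1)/8$, and $\langle3,\gamma+1\rangle$ would have at most $h$ even gaps. But it has at least $\lfloor\gamma/2\rfloor-\lfloor\gamma/6\rfloor\ge\gamma/3-1/2>(\gamma-1)/8$ of them. So both alternatives of Theorem C fail.

\medskip\noindent{\bf (iv) Theorem B.} The curve in (ii) with $h=0$ proves the assertion about (B2). For (B1), write $N=dN'$. If $N'\ge2$, let $(X',P')$ be that curve with $N'$ in place of $N$. If $N'=1$, let $(X',P')$ be any pointed curve of genus $\gamma$. In both cases $X'$ has genus $\rho(4\gamma+2,N',\gamma)$ and $|(2\gamma+1)N'P'|$ is birational.

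If $d=1$, take $X=X'$. Otherwise apply Lemma 3.7 to $(X',P')$ with $M=1$, $q=d$ and $n$ large. Then $H(P)$ agrees with $d\,H(P')$ below $n$. So $H(P)$ is of type $(N,\gamma)$, and $|(2\gamma+1)NP|$ defines the covering $X\to X'$. The genus of $X$ tends to infinity with $n$. If $1<d<N$, then $(*)$ shows that $(X,P)$ is not of type $(N,\gamma)$. Hence no genus bound can give (A2) for composite $N$.

\medskip\noindent{\bf (v) Item (A4).} We construct a curve attaining Castelnuovo's bound with a hyperplane section supported at one point. Put $D=AN$ and $r=A-\gamma\ge2$, and write $D=k(r-1)+j$ with $3-r\le j\le1$. As $D\ge2r+2$, we have $k\ge3$.

Let $\Sigma=\mathbb P(\cO(s)\oplus\cO(r-1-s))$ over $\mathbb P^1$, where $s=\lfloor(r-1)/2\rfloor$. Let $B$ be the tautological class and $\Phi$ the class of a fibre, so that $B^2=r-1$ and $K_\Sigma=-2B+(r-3)\Phi$. A class $\lambda B+\mu\Phi$ has $H^1=0$ if $\lambda\ge0$ and $\lambda s+\mu\ge0$. It is very ample if both inequalities are strict.

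Put $C=kB+j\Phi$. Since $(k-1)s+j\ge1$, the class $C-B$ is very ample and $H^1(C-B)=0$. Choose a smooth rational curve $\Gamma\in|B|$ and a point $P\in\Gamma$. Some section of $C$ cuts out $DP$ on $\Gamma$, and we may add to it the equation of $\Gamma$ times any section of $C-B$. A general such section defines a curve $X$ that is smooth at $P$, and smooth off $\Gamma$ by Bertini's theorem. It is connected because $C$ is ample. By adjunction, its genus is
$$\tbinom k2(r-1)+(k-1)(j-1)=c(D,r).$$
The group $H^1(B-C)$ is dual to $H^1\bigl((k-3)B+(j+r-3)\Phi\bigr)=0$. So $|DP|$ is cut out by $|B|$. It is therefore base--point--free, birational and of dimension $r$. Thus statement (iii) of Theorem A holds, while (i) fails by $(*)$.\eop

\section{Hurwitz's question.}

St\"ohr and Torres [T1], [T2] pass from a semigroup $S$ that is not a Weierstrass semigroup to others $H$ with $H/N=S$, for $N$ prime and $H$ of large genus. Proposition 3.4 allows any $N$ and a smaller genus.

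\st{Corollary 4.1.} Let $S$ be a numerical semigroup that is not a Weierstrass semigroup over $K$, and let $\alpha\in S$ satisfy $\gcd(S\cap[0,\alpha])=1$. Let $N\ge2$, and let $H$ be a numerical semigroup with $H/N=S$ whose elements below $Nb(S,\alpha)$ are all divisible by $N$. Then $H$ is not a Weierstrass semigroup over $K$.

\pf Otherwise Proposition 3.4 (i) would realize $S$.\eop

\st{Example 4.2.} Let $S$ be Buchweitz's semigroup, whose gaps are $1,\dots,12$, $19,21,24,25$. Its Ap\'ery sequence for $\alpha=14$ is
$$0,\ 13,\ 15,\ 16,\ 17,\ 18,\ 20,\ 22,\ 23,\ 26,\ 33,\ 35,\ 38,\ 39,$$
so $b(S,14)=v_6+v_8=43$. St\"ohr's construction [T1, Scholium 3.5] uses the set
$$H_g=2S\cup\{2g-1-2r:\ r\in\mathbb Z\setminus S\},$$
whose least odd element is $2g-51$. For $g\ge69$ this element exceeds $86$, and $H_g$ is a symmetric numerical semigroup of genus $g$ with $H_g/2=S$. By Corollary 4.1, it is not a Weierstrass semigroup for any $g\ge69$. The original argument requires $g\ge100$.

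\bigskip
\centerline{\bf REFERENCES}
{\small
\begin{description}
\item[{[A-M]}] Abhyankar, S.S., Moh, T.T.: Newton--Puiseux expansion and generalized Tschirnhausen transformation I, II, J. Reine Angew. Math. {\bf 260}, 47--83 and {\bf 261}, 29--54 (1973).

\item[{[ACGH]}] Arbarello, E., Cornalba, M., Griffiths, P.A., Harris, J.: Geometry of algebraic curves, Vol. I, Springer--Verlag, New York (1985).

\item[{[B]}] Buchweitz, R.O.: On Zariski's criterion for equisingularity and non--smoothable monomial curves, Th\`ese, Paris VII (1981).

\item[{[H-L-X]}] Hou, X.-D., Leung, K.H., Xiang, Q.: A generalization of an addition theorem of Kneser, J. Number Theory {\bf 97}, 1--9 (2002).

\item[{[K-O]}] Komeda, J., Ohbuchi, A.: On $\gamma$--hyperelliptic Weierstrass semigroups of genus $6\gamma+1$ and $6\gamma$, Bull. Braz. Math. Soc. (N.S.) {\bf 48} (2017).

\item[{[R]}] Rathmann, J.: The uniform position principle for curves in characteristic $p$, Math. Ann. {\bf 276}, 565--579 (1987).

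\item[{[St]}] Stichtenoth, H.: Die Ungleichung von Castelnuovo, J. Reine Angew. Math. {\bf 348}, 197--202 (1984).

\item[{[T1]}] Torres, F.: Weierstrass points and double coverings of curves with application: Symmetric numerical semigroups which cannot be realized as Weierstrass semigroups, Manuscripta Math. {\bf 83}, 39--58 (1994).

\item[{[T2]}] Torres, F.: On certain $N$--sheeted coverings of curves and numerical semigroups which cannot be realized as Weierstrass semigroups, Comm. Algebra {\bf 23} (1995). Numbering as in arXiv:alg-geom/9407012.

\item[{[V-V]}] Vakil, R., Vemulapalli, S.: Tschirnhausen bundles of covers of the projective line, arXiv:2410.22531.

\item[{[V]}] Vemulapalli, S.: Bounds on successive minima of orders in number fields and scrollar invariants of curves, arXiv:2207.10522.
\end{description}}

\end{document}
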